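\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb F}
\newcommand{\PAut}{\mathrm{PAut}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Two-transitive MDS codes]{On the classification of MDS codes with a two-transitive permutation automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a nontrivial $[n,k]_q$ MDS code with a $2$-transitive permutation automorphism group. We show that, unless $C$ is the hexacode, $q$ is a power of $n$ and the group is $\AGL_1(n)$. This determines all possible parameters. In characteristic at least $17$ we show moreover that $C$ is a Reed--Solomon code. The same holds in every odd characteristic if $\min\{k,n-k\}\le n/17$.
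\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A linear $[n,k]_q$ code $C$ is \textit{maximum distance separable} (MDS) if each nonzero word has at most $k-1$ zeros, and it is \textit{nontrivial} if $2\le k\le n-2$. We write $\PAut(C)$ for the group of coordinate permutations preserving $C$.

Deng, Feng and Vasil'ev \cite[Theorem~1.3]{DFV} proved that an MDS code with $4\le k\le q-3$ and $2$-transitive $\PAut(C)$ has length $n\le q+1$. Since then Chen, Huang, Wu and Zhang \cite{CHWZ} have given a proof of the linear MDS conjecture, so this inequality needs no assumption on the group. Han and Duan \cite{HDodd,HDeven} have determined the MDS codes of length $q+1$ for most parameters. These results leave open the problem, posed in \cite[Section~5]{DFV}, of finding all MDS codes with a $2$-transitive group. The difficulty lies with groups of affine type, for which the proof of \cite[Proposition~3.3]{DFV} shows that $n$ divides $q$. We recall the known nontrivial codes from \cite[Example~1.2]{DFV}; see also \cite{Berger}.

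\begin{example}\label{ex}
In (1) and (2) we assume $\F_n\subseteq\F_q$ and take $\F_q$-spans of functions on $\F_n$.
\begin{enumerate}
\item The Reed--Solomon codes $\RS_{n,k}=\la1,x,\ldots,x^{k-1}\ra$.
\item For $n=2^a$ and $\gcd(s,a)=1$, the codes $\mathcal T_s(n)=\la1,x,x^{2^s}\ra$ and $\mathcal B_s(n)=\la1,x,x^{2^s},x^{2^s+1}\ra$, and their duals.
\item For $q$ a power of $4$, the $[6,3]$ hexacode with scalars extended to $\F_q$.
\end{enumerate}
\end{example}

Our first theorem replaces the length bound by the exact list of parameters, and identifies the group.

\begin{theorem}\label{thm:A}
Let $C$ be a nontrivial $[n,k]_q$ MDS code such that $\PAut(C)$ is $2$-transitive. Then one of the following holds.
\begin{enumerate}
\item[(i)] $q$ is a power of $4$ and $C$ is the hexacode.
\item[(ii)] $q$ is a power of $n$, and the coordinates can be labeled by $\F_n$ so that $\PAut(C)=\AGL_1(n)$.
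\end{enumerate}
Hence, for $2\le k\le n-2$, such a code exists if and only if $q$ is a power of $n$, or $(n,k)=(6,3)$ and $q$ is a power of $4$.
\end{theorem}

Our second theorem solves the problem of \cite{DFV} in every characteristic $p\ge17$.

\begin{theorem}\label{thm:B}
Let $C$ be as in Theorem~\ref{thm:A}\,(ii), and put $k_0=\min\{k,n-k\}$. Then $C$ is permutation equivalent to $\RS_{n,k}$ in each of the following cases:
\begin{enumerate}
\item $p\ge17$;
\item $p$ is odd and $k_0\le n/17$;
\item $k_0\le p$ or $n\le p^2$.
\end{enumerate}
If $p=2$ and $k_0\in\{3,4\}$, then $C$ or $C^\perp$ is permutation equivalent to some $\mathcal T_s(n)$ or $\mathcal B_s(n)$.
\end{theorem}

We do not classify the codes in the remaining dimensions for $p\le13$. The proof of Theorem~\ref{thm:B} builds on the tangent envelope of Segre \cite{Segre} and of Blokhuis, Bruen and Thas \cite{BBT}. For earlier uses of this envelope see \cite{BL}, and for a related result on cyclic MDS codes of small dimension see \cite{Sh}. The preprint \cite{HDodd} is used once, in Lemma~\ref{lem:glynn}, to exclude one family of codes of length $p^2$.

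Section~\ref{sec:prelim} reduces the problem to a short list of affine groups. Section~\ref{sec:red} proves Theorem~\ref{thm:A}. Section~\ref{sec:arcs} establishes a result on arcs in odd characteristic, which we apply in Section~\ref{sec:aff} to prove Theorem~\ref{thm:B}. Section~\ref{sec:concl} records the open cases.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be the algebraic closure of $\F_q$. Extending scalars to $K$ and passing to the dual both preserve the MDS property and the permutation group \cite[Section~2]{DFV}. We regard codes as spaces of $K$-valued functions on the coordinate set $\Omega$. We write $J$ for the constant functions and $C^H$ for the words of $C$ fixed by $H$. The \textit{shortening} of $C$ at $A\subseteq\Omega$ consists of the words vanishing on $A$, restricted to $\Omega\setminus A$. If $C$ is MDS and $|A|<k$, it is MDS of dimension $k-|A|$.

A code is \textit{generalized Reed--Solomon} (GRS) if the columns of a generator matrix are distinct points of a normal rational curve. Any $k+2$ points in general position in $\mathbb P^{k-1}$ lie on a unique such curve. A nontrivial MDS code with generator matrix $(I_k\mid X)$ is GRS if and only if the entrywise reciprocal of $X$ has rank two \cite{RL}.

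\begin{lemma}\label{lem:fix}
A nonidentity permutation automorphism of a nontrivial MDS code fixes at most two coordinates.
\end{lemma}
\begin{proof}
Otherwise some MDS code $C$ with $2\le k\le n/2$ has an automorphism $g$ of prime order $\ell$ with at least three fixed points. Choose $k$ minimal. Since $k\ge2$, we have $(g-1)C\ne0$. If $g$ has only one $\ell$-cycle, this cycle supports a nonzero word, so $\ell\ge n-k+1>k$. If it has several and $k\ge\ell+2$, shortening at one of them contradicts minimality. Hence $k\le\ell+1$.

The words of $(g-1)C$ vanish at three given points, so $\dim C^g\ge\min\{k,3\}$. A word of $C^g$ that vanishes at one point of an $\ell$-cycle has at least $\ell$ zeros, and at least $\ell+1$ if it also vanishes at a fixed point. Thus $\dim C^g\le2$, and $\dim C^g\le1$ if $k=2$. This is a contradiction.
\end{proof}

The following theorem is due to Zassenhaus, Feit, Ito and Suzuki; see \cite[Chapters XI and XII]{HB}.

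\begin{theorem}\label{thm:Z}
Let $G$ be $2$-transitive of degree $n\ge4$, and suppose that only the identity fixes three points. Then either $G$ has simple socle $\mathrm{PSL}_2(s)$ or $\mathrm{Sz}(s)$ in its natural action, or $G=V\rtimes G_0$ with $V=(\F_n,+)$ and one of the following holds:
\begin{enumerate}
\item[(a)] $G_0\le\Gamma\mathrm L_1(n)$;
\item[(b)] $n$ is the square of a prime at least $5$, and $G_0$ contains $\mathrm{SL}_2(3)$.
\end{enumerate}
In the affine case with $n$ odd, $G_0$ is regular on $V\setminus\{0\}$.
\end{theorem}

\begin{proposition}\label{prop:affine}
Let $C$ satisfy the hypothesis of Theorem~\ref{thm:A}. Then either (i) holds, or $n$ is a power of $p$ and $G=\PAut(C)$ is of type (a) or (b).
\end{proposition}
\begin{proof}
Theorem~\ref{thm:Z} applies by Lemma~\ref{lem:fix}. Suppose that the socle is nonabelian. Since $C$ is nontrivial, \cite[Lemma~2 and Table~1]{Mortimer} leave only $\mathrm{PSL}_2(s)$ with $s$ odd and $p=2$, and $\mathrm{Sz}(s)$ with $p\mid s+\sqrt{2s}+1$. In these two cases \cite[Theorems~4.1 and~4.7]{DFV} give (i). Suppose that $G$ is affine and $p\nmid n$. Then $K^V$ has a basis of characters of $V$, and $G_0$ is transitive on the nontrivial ones. So the invariant codes have dimension $0$, $1$, $n-1$ or $n$, a contradiction.
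\end{proof}

From now on, except in Section~\ref{sec:arcs}, we assume that $\Omega=V=\F_n$ with $n=p^a$, and that $C$ is a nontrivial MDS code invariant under $G=V\rtimes G_0$. As $V$ is a $p$-group, we have $J\le C$. Let $\Lambda$ be the space of additive functions in $C$.

\begin{lemma}\label{lem:fixed}
\textup{(1)} If $r=\dim\Lambda$, then $p^{r-1}<k\le p^r$.

\textup{(2)} Let $\lambda:V\to\F_p$ be additive and nonzero, and let $0\le j<p$. Then $\lambda^j\in C$ if and only if $jn/p<k$.
\end{lemma}
\begin{proof}
For $W\le V$, the $KW$-module $C$ embeds in the injective hull of its socle $C^W$. Hence $k\le|W|\dim C^W$.

(1) Choose $W$ of order $p^r$ on which no nonzero element of $\Lambda$ vanishes identically. If $C^W\ne J$, then $C^W/J$ has a nonzero $V$-fixed vector $f+J$. The function $f-f(0)$ is then additive and vanishes on $W$, which is impossible. So $k\le p^r$, and $r\ge1$. Some nonzero element of $\Lambda$ vanishes on a subgroup of order $p^{r-1}$, so $p^{r-1}<k$.

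(2) For $W=\ker\lambda$ we have $C^W=\la1,\lambda,\ldots,\lambda^{i-1}\ra$ for some $i$, and $k\le in/p$. This space contains a nonzero word with $(i-1)n/p$ zeros. Thus $i=\lceil kp/n\rceil$.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $H\le G_0$ be semiregular on $V\setminus\{0\}$. In the shortening of $C$ at $0$, each linear character of $H$ has multiplicity between $\lfloor(k-1)/|H|\rfloor$ and $\lceil(k-1)/|H|\rceil$.
\end{lemma}
\begin{proof}
Restriction to the union of that many orbits is surjective in the first case and injective in the second, and $p\nmid|H|$.
\end{proof}

The next lemma is essentially contained in \cite{Dur}.

\begin{lemma}\label{lem:GRS}
If $C$ is GRS, then $C=\la1,u,\ldots,u^{k-1}\ra$ for an additive function $u$ that spans a $G_0$-invariant line.
\end{lemma}
\begin{proof}
The group $G$ acts faithfully on the unique normal rational curve through the columns. The $p$-group $V\le\mathrm{PGL}_2(K)$ fixes a unique point $\infty$ and acts by translations. So the column $x$ has an affine parameter $u(x)$ with $u$ additive. The group $G_0$ fixes $0$ and $\infty$, and hence scales $u$. Write $C=c\la1,u,\ldots,u^{k-1}\ra$ with $c$ nowhere zero. For $v\in V$, multiplication by $c(x+v)/c(x)$ preserves $C$. This function is constant because $C$ is not a direct sum of codes with disjoint supports. The constant is a $p$-th root of unity, so it is $1$.
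\end{proof}

Put $y_l=x^{p^l}$ for $l\in\mathbb Z/a\mathbb Z$. The functions $x^i$ with $0\le i<n$ are the monomials in the $y_l$ with exponents less than $p$, the exponents being the base $p$ digits of $i$. A set $I$ of such integers is a \textit{down-set} if it is closed under lowering digits. Put $C_I=\la x^i:i\in I\ra$. The nontrivial codes invariant under $\AGL_1(n)$ are the $C_I$ with $I$ a down-set and $2\le|I|\le n-2$ \cite{KLP}. The dual of $C_I$ corresponds to $\{n-1-i:i\notin I\}$. Relabeling the coordinates by a field automorphism rotates the digits. All intervals below are intervals of integers.

\section{Reduction to affine-invariant codes}\label{sec:red}

In this section we prove Theorem~\ref{thm:A}. We take $G=\PAut(C)$ and assume $k\le n/2$. We also assume $a\ge2$, since the case $a=1$ is clear.

In type (a), put $T=G_0\cap\F_n^*$ and $d=[G_0:T]$, so that $d\mid a$. Since $|T|\ge(n-1)/a>\sqrt n-1$, the group $T$ lies in no proper subfield. It therefore acts on the $y_l$ by distinct characters. Every $G_0$-invariant subspace of $\mathrm{Hom}(V,K)$ is thus spanned by the $y_l$ with $l$ in a set invariant under $l\mapsto l+a/d$. The same holds for $V\otimes K$ and the dual basis $X_0,\ldots,X_{a-1}$. In type (b), both modules are irreducible. In particular, an invariant line in either module forces $G_0=\F_n^*$.

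\subsection{The case $k\le n/p$}

\begin{proposition}\label{prop:low}
If $k\le n/p$, then $G_0=\F_n^*$ and $q$ is a power of $n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:fixed}, $1\le\dim\Lambda<a$. So we are in type (a), and $\Lambda=\la y_l:l\in S\ra$ with $S$ a proper subset of $\mathbb Z/a\mathbb Z$. Suppose that $S+c=S$ for a divisor $c$ of $a$. Write $|S|=sa/c$, where $1\le s<c$. Then $\Lambda$ contains $s$ independent Frobenius powers of the trace to $\F_{p^c}$. A nonzero combination of them vanishes on a subgroup of order $p^{a-c+s-1}$. As $k\le p^{|S|}$, we get $a-c+s\le sa/c$, that is, $(a-c)(c-s)\le0$. Hence $c=a$, and no nontrivial shift preserves $S$.

It follows that $d=1$. Since $C$ is defined over $\F_q$, the space $\Lambda$ is closed under $q$-th powers. So $S+\log_pq=S$, and $a$ divides $\log_pq$.
\end{proof}

\subsection{The case $k>n/p$}

Here $p$ is odd, so $-1\in G_0$. Put
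\[
b=n/p,\qquad e=\lfloor k/b\rfloor,\qquad \mu=(n-1)/(p-1).
\]
Then $1\le e\le(p-1)/2$.

Let $\partial_l=\partial/\partial y_l$ act on polynomials with exponents less than $p$. By Taylor's formula and a dimension count, the translations of $K^V$ span the algebra $R=K[\partial_0,\ldots,\partial_{a-1}]/(\partial_0^p,\ldots,\partial_{a-1}^p)$. Let $\fm$ be its radical. The associated graded algebra is $K[X_0,\ldots,X_{a-1}]/(X_0^p,\ldots,X_{a-1}^p)$, with $\fm/\fm^2=V\otimes K$.

Let $\fa,\fa'\subseteq R$ be the annihilators of $C$ and $C^\perp$. They consist of the combinations of translations whose coefficient vectors lie in $C^\perp$ and in $C$, respectively. Hence $\dim\fa'=k$, and $C$ is the orthogonal complement of $\fa$ under $(\theta,f)\mapsto(\theta f)(0)$. Since $-1\in G_0$, we also have $\fa\fa'=0$.

If $\theta\in\fm^j$ has degree $j$ part $h$, with $j<p$, then $(\theta\lambda^j)(0)=j!\,h(\lambda)$ for additive $\lambda$. A nonzero form of degree less than $p$ cannot vanish on all of $\mathrm{Hom}(V,\F_p)$. So Lemma~\ref{lem:fixed}\,(2) shows that $\fa\subseteq\fm^{\lceil k/b\rceil}$ and $\fa'\subseteq\fm^{p-e}$. Let $\cH$ and $\cH'$ be the images of $\fa$ and $\fa'$ in these two degrees. They are $G_0$-invariant spaces of forms. By the same lemma, neither space has a nonzero common zero in $\mathrm{Hom}(V,\F_p)$. Moreover,
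\begin{equation}\label{eq:prod}
\cH\cH'\subseteq(X_0^p,\ldots,X_{a-1}^p).
\end{equation}

\begin{lemma}\label{lem:frob}
Let $h,h'$ be nonzero forms of degree at least two such that $hh'$ has degree $p+1$ and lies in $(X_0^p,\ldots,X_{a-1}^p)$. Then $hh'$ is a form in two linear forms. It is either squarefree or equal to $\ell^p\ell'$ with $\ell,\ell'$ linear. Three pairwise nonproportional linear factors determine it up to a scalar.
\end{lemma}
\begin{proof}
Write $hh'=\sum_{i=1}^rm_i^p\ell_i$ with linear forms $m_i,\ell_i$ and $r$ minimal. The differential of $hh'$ vanishes exactly where all $m_i$ vanish. It also vanishes where $h=h'=0$, so $r\le2$.

Suppose that $r=2$ and $hh'\notin K[m_1,m_2]$. Then $hh'$ has degree one in the complementary variables. So one factor lies in $K[m_1,m_2]$ and divides the coefficient of each such variable. These coefficients are $p$-th powers of linear forms, so that factor has a repeated linear factor. The differential then vanishes on a hyperplane, contrary to $r=2$.

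Hence $hh'\in\la X^{p+1},X^pY,XY^p,Y^{p+1}\ra$ for some linear forms $X,Y$. Such a form is divisible by $Y^p$ if it is divisible by $Y^2$. It is a multiple of $X^pY-XY^p$ if it is divisible by $XY(X-Y)$.
\end{proof}

We first dispose of one family. It generalizes the family in which Glynn \cite{Glynn} found his $10$-arc.

\begin{lemma}\label{lem:glynn}
Suppose that $G$ is of type (a) with $a=d=2$. Then $p\ge5$. Moreover, with $m=(p-1)/2$, the space $\cH$ is not spanned by a form $X_0^{m+1}+\eta X_1^{m+1}$ with $\eta\ne0$.
\end{lemma}
\begin{proof}
If $p=3$, then $G_0$ is quaternion of order $8$ and $\dim C^\perp=5$. By Lemma~\ref{lem:equi}, the even words of $C^\perp$ vanishing at $0$ form a two-dimensional space. It is spanned by two characters of the four-group $G_0/\{\pm1\}$. Their difference has five zeros, including $0$, a contradiction.

Let $p\ge5$ and suppose that $\cH$ is as stated. By Lemma~\ref{lem:frob}, $\cH'$ is spanned by $X_0^{m+1}-\eta X_1^{m+1}$. We exchange $C$ and $C^\perp$ in this proof, so that $k\ge(n+1)/2$. Invariance of $\cH$ under an element $x\mapsto\omega x^p$ of $G_0$ gives $\eta^2=\omega^{(n-1)/2}=\pm1$. So $\eta\in\F_n$.

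The group $T$ consists of the squares, and one of its eigenspaces in $R$ is spanned by $\partial_0^{m+1}$ and $\partial_1^{m+1}$. Hence $\theta=\partial_0^{m+1}+\eta\partial_1^{m+1}$ lies in $\fa$. As $\theta R$ contains $\partial_0^m\partial_1^{m+1}$, we have
\[
\dim\ker\theta=\dim R/\theta R\le(m+1)p-m=(n+1)/2.
\]
Thus $C=\ker\theta$. With $y=x^p$ and $c_i=(i+1)\cdots(i+m+1)$, a basis of $C$ is
\[
x^iy^j\quad(0\le i,j\le m),\qquad
\eta c_jx^{i+m+1}y^j-c_ix^iy^{j+m+1}\quad(0\le i,j<m).
\]

Extend $C$ by letting $f(\infty)$ be the coefficient of $x^my^m$. Translations preserve this coordinate. The map $f(x)\mapsto x^my^mf(1/x)$ replaces $(i,j)$ by $(m-i,m-j)$ in the first list. Since $c_{m-1-i}=(-1)^{m+1}c_i$, it replaces $(i,j)$ by $(m-1-i,m-1-j)$ in the second, up to sign. So it is a monomial automorphism of the extended code that exchanges $0$ and $\infty$. Any $k$ coordinates can therefore be moved off $\infty$, and the extended code is an MDS code of length $n+1$ over $\F_n$.

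By \cite[Theorem~1]{HDodd}, every nontrivial MDS code of length $n+1$ over $\F_n$ is GRS when $p\ge5$. Lemma~\ref{lem:GRS} now gives $d=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:power}
One of $\cH,\cH'$ is spanned by a power of a linear form. If $b\mid k$, then both are.
\end{lemma}
\begin{proof}
If $b\mid k$, the products in \eqref{eq:prod} are $p$-th powers of linear forms, and the claim follows. Suppose that $b\nmid k$ and that the claim fails. The degrees $e+1$ and $p-e$ lie between $2$ and $p-1$. In such a degree the sum of the powers of two independent linear forms is not itself a power of a linear form. So there are $h\in\cH$ and $h'\in\cH'$ that are not such powers.

By Lemma~\ref{lem:frob}, $hh'$ is squarefree, and all linear factors of elements of $\cH$ and $\cH'$ lie in one plane of $V\otimes K$. This plane is $G_0$-invariant. If $p\ge5$, then $\deg h'\ge3$, so $\cH=\la h\ra$ by the same lemma. If $p=3$, the two spaces of binary quadratics are orthogonal under the nondegenerate pairing given by the middle coefficient of the product. After exchanging $C$ and $C^\perp$ if necessary, which keeps $e=1$, we again have $\cH=\la h\ra$.

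Consider type (b). The group $\mathrm{SL}_2(3)$ has no nonzero semi-invariant quadratic form. So $\deg h\ge3$, and hence $\cH'=\la h'\ra$. Write $hh'=\sum c_{ij}z_i^pz_j$ in a basis $z_1,z_2$ of $V$. Then $\sum c_{ij}z_iz_j$ is semi-invariant, so it is zero. Thus $h$ divides $z_1^pz_2-z_1z_2^p$ and has a nonzero zero in $\mathrm{Hom}(V,\F_p)$, a contradiction.

In type (a), the plane is $\la X_i,X_j\ra$ for some $i,j$, and $d\le2$. Let $\rho$ be the order of the character of $T$ on $X_i/X_j$. Then $\rho\ge\sqrt n+1$ if $d=1$, and $\rho=(\sqrt n+1)/2$ if $d=2$. The linear factors of $h$ other than $X_i,X_j$ fall into orbits of size $\rho$, and $\deg h\le(p+1)/2$. If there is such a factor, we are in the case excluded by Lemma~\ref{lem:glynn}.

So we may take $h=X_iX_j$. Then $h'=\alpha X_i^{p-1}+\beta X_j^{p-1}$ with $\alpha\beta\ne0$. As $(n,d)\ne(9,2)$, we have $\rho\nmid p-1$, so $\cH'$ contains both $X_i^{p-1}$ and $X_j^{p-1}$. Therefore
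\[
k=\dim\fa'\ge(2p-1)p^{a-2}>\mu.
\]
Apply Lemma~\ref{lem:equi} to the subgroup of order $\mu$ in $T$. It shows that $C$ contains a polynomial in $x^\mu=y_0\cdots y_{a-1}$ of degree between $1$ and $p-1$. Its highest term is not killed by $\partial_i\partial_j$. So this word is not killed by an element of $\fa$ with lowest part $X_iX_j$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:high}
If $k>n/p$, then $G_0=\F_n^*$ and $q$ is a power of $n$. After a rotation of digits, $C=C_I$ with
\begin{equation}\label{eq:sandwich}
[0,eb)\subseteq I\subseteq[0,(e+1)b).
\end{equation}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:power} gives an invariant line, which we may take to be $\la X_{a-1}\ra$. So $G_0=\F_n^*$ and $C=C_I$. The assertion \eqref{eq:sandwich} is preserved by duality. Allowing $1\le e\le p-2$, we may thus assume that $\cH'=\la X_{a-1}^{p-e}\ra$. Then $y_{a-1}^{p-e}\notin C^\perp$, which gives the first inclusion.

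Suppose that the second inclusion fails, so that $(e+1)b\in I$. The $e+1$ integers $(e+1)b-j\mu$ with $0\le j\le e$ are positive and lie in $I$. By Lemma~\ref{lem:equi}, first $k-1>e\mu$, and then $I$ contains at least $e$ positive multiples of $\mu$. Hence $I$ contains $e\mu$, all of whose digits are $e$. So $C$ contains $y_{a-1}^ey_l$ for every $l$, and therefore all monomials of degree $e+1$ in the $y_l$. This contradicts Lemma~\ref{lem:fixed}\,(2).

By \eqref{eq:sandwich}, the last digit is the only one that never takes the value $p-1$ on $I$. Since $C$ is closed under $q$-th powers, $a$ divides $\log_pq$.
\end{proof}

Theorem~\ref{thm:A} follows from Propositions~\ref{prop:affine}, \ref{prop:low} and~\ref{prop:high}, together with Example~\ref{ex}.

\section{Arcs in odd characteristic}\label{sec:arcs}

In this section $n>3$ is an odd prime power and no group is involved. Let $E$ be an MDS code over $\F_n$ of dimension $r\in\{3,4\}$ and length $n+r-1-t$, where $1\le t\le n/3$. We regard the coordinates $v_y$ as linear forms on $E\otimes K$. A set $B$ of $r-1$ coordinates vanishes at one projective point, called a \textit{vertex}. A set $A$ of $r-2$ coordinates vanishes on a line $\ell_A$. Of the $n+1$ rational points of $\ell_A$, exactly $t$ are not vertices. We call them \textit{tangent points}.

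By the theorem of Segre and of Blokhuis, Bruen and Thas \cite{Segre,BBT,BL}, there is a form $\Phi$ of degree $2t$ whose restriction to each $\ell_A$ is nonzero and has a double zero at each tangent point. We call $\Phi$ an \textit{envelope} of $E$. For any set $A$ of coordinates put
\[
g_A=\Phi^{1/2}\prod_{y\notin A}v_y,\qquad
\omega_A=\frac{dg_A}{g_A},\qquad R_A=\frac{\mathrm{Hess}(g_A)}{g_A}.
\]
Thus $\omega_A$ is a linear form and $R_A$ is a symmetric bilinear form, and their coefficients are rational functions. We write $v\cdot w=v\otimes w+w\otimes v$. The next lemma is a form of Segre's lemma of tangents.

\begin{lemma}\label{lem:vertex}
\textup{(1)} Let $f\in E$ represent the vertex of $B$. Then $\omega_B(f)=0$, and $R_B(f)$ is a linear combination of the $v_i\cdot v_j$ with $i\ne j$ in $B$.

\textup{(2)} If $r=3$, then $\Phi$ is unique up to a scalar and is not a square.
\end{lemma}
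\begin{proof}
(1) Complete $f$ to a rational basis by vectors $h_i$, $i\in B$, with $v_j(h_i)=\delta_{ij}$. On the line $\{Xf+Yh_i\}$, the form $(v_ig_B)^2$ of degree $2(n+1)$ has a double zero at every rational point. So $g_B$ restricts to a nonzero multiple of $X^n-XY^{n-1}$. All first and second derivatives of this form vanish at $(1,0)$.

(2) Two envelopes are proportional on each line, and comparison at the vertices shows that the ratio is the same on all lines. There are more than $2t$ lines, which proves uniqueness. Suppose that $\Phi$ is a square, and take three coordinates $v_1,v_2,v_3$ as variables. The form $g_{\{1,2,3\}}$ restricts on $v_3=0$ to a nonzero multiple of $v_1^{n-1}-v_2^{n-1}$, and similarly on the other two lines. So the coefficients of $v_1^{n-1},v_2^{n-1},v_3^{n-1}$ are nonzero and pairwise opposite, which is impossible.
\end{proof}

The following lemma is the main step.

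\begin{lemma}\label{lem:key}
Let $r=4$ and $n\ge17t$. At a tangent point $c$ of the line $\ell_{\{0,1\}}$, we have $d\Phi(c)=\alpha v_0+\beta v_1$ with $\alpha\beta=0$.
\end{lemma}
\begin{proof}
The form $d\Phi(c)$ vanishes on the line, so it equals $\alpha v_0+\beta v_1$ for some $\alpha,\beta$. Suppose that $\alpha\beta\ne0$. Let $U=\ker v_0$. This plane contains the $N=n+2-t$ lines $\ell_i=\ell_{\{0,i\}}$, no three of which are concurrent. We shall construct a form on $U$ that vanishes at all their tangent points and has a simple zero at $c$ along $\ell_1$.

Let $f$ represent the vertex of $B=\{0,i,j\}$. By Lemma~\ref{lem:vertex} we may write
\[
R_B(f)=\kappa_i\,v_0\cdot v_i+\kappa_j\,v_0\cdot v_j+\kappa\,v_i\cdot v_j.
\]
We have $g_{\{0,i\}}=v_jg_B$. At the point $f+Yh_j$ of $\ell_i$, this gives
\[
R_{\{0,i\}}=R_B+Y^{-1}v_j\cdot\omega_B,\qquad
\omega_B=Y(\kappa_jv_0+\kappa v_i)+O(Y^2).
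\]
Hence the restriction of $R_{\{0,i\}}$ to $\ell_i$ is regular at $f$, with value
\begin{equation}\label{eq:value}
\kappa_i\,v_0\cdot v_i+2\kappa_j\,v_0\cdot v_j+2\kappa\,v_i\cdot v_j.
\end{equation}
Let $S_i$ be the restriction of $\Phi^2R_{\{0,i\}}$ to $\ell_i$. At a tangent point with local parameter $s$, the form $\Phi$ is divisible by $s^2$ and the other factors of $g_{\{0,i\}}$ are nonzero. So
\begin{equation}\label{eq:tangent}
S_i\equiv-\tfrac14\,d\Phi\otimes d\Phi\pmod{s^2}.
\end{equation}
In particular, the entries of $S_i$ are binary forms of degree $4t-2$.

Fix $u$ with $v_0(u)=1$, a vector $z\in U$ with $v_1(z)\ne0$, and $\zeta\in U^*$ with $\zeta(c)\ne0$. Fix a determinant on $U^*$. For each $i$, choose $u_i$ with $v_0(u_i)=1$ and $v_i(u_i)=0$, and choose $w_i\in U$ with $v_i(w_i)=1$. Define $z_i\in U$ by $\xi(z_i)=\det(\xi,v_i,\zeta)$ for $\xi\in U^*$, so that $v_i(z_i)=0$. Restricting linear forms to $U$, put
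\[
Z_i=\det\bigl(S_i(u,-),S_i(z,-),\zeta\bigr)
-\tfrac12S_i(u_i,z_i)\,S_i\bigl(w_i,z-\tfrac12v_i(z)w_i\bigr).
\]
This is a binary form of degree $8t-4$ on $\ell_i$.

We evaluate $Z_i/\Phi^4$ at $f$ by \eqref{eq:value}. The first two arguments of the determinant become $\Xi+\kappa_jv_j$ and $\Psi$, where
\[
\Xi=\kappa_iv_i+\kappa_jv_j+2\kappa\bigl(v_i(u)v_j+v_j(u)v_i\bigr),\qquad
\Psi=2\kappa\bigl(v_i(z)v_j+v_j(z)v_i\bigr).
\]
The subtracted term becomes $2\kappa\kappa_jv_j(z_i)v_j(z)=\det(\kappa_jv_j,\Psi,\zeta)$. Thus $Z_i(f)=\Phi(f)^4\det(\Xi,\Psi,\zeta)$, which is symmetric in $i$ and $j$. So the $Z_i$ agree at the vertices. Let $Z$ be the form of degree $8t-4$ on $U$ that interpolates these values at the pairwise intersections of $8t-2$ of the lines; compare \cite[Lemma~3.4]{HDeven}. It agrees with each $Z_i$ at more than $8t-4$ points, so $Z|_{\ell_i}=Z_i$ for all $i$.

By \eqref{eq:tangent}, at a tangent point of $\ell_i$ we have
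\[
Z_i\equiv-\tfrac1{32}\,d\Phi(u_i)\,d\Phi(z_i)\,d\Phi(w_i)\,
d\Phi\bigl(z-\tfrac12v_i(z)w_i\bigr)\pmod{s^2},
\]
where the arguments of $d\Phi$ now denote directions. The factor $d\Phi(z_i)$ is a derivative along $\ell_i$, so $Z$ vanishes at every tangent point in $U$. At $c$ this factor has a simple zero, because $z_1$ and $c$ are independent. The other three factors take the values $\alpha$, $\beta$ and $\beta v_1(z)/2$. Hence $Z_1$ has a simple zero at $c$.

As $\beta\ne0$, the point $c$ is smooth on the curve $\Phi|_U=0$. Let $D$ be the irreducible component through $c$. Each $\ell_i$ meets $D$ only in tangent points, with multiplicities at most two, and a tangent point lies on only one $\ell_i$. So $Z$ vanishes at $\frac12N\deg D$ or more points of $D$. Since $N>2(8t-4)$, B\'ezout's theorem shows that $Z$ vanishes on $D$. But $D$ meets $\ell_1$ at $c$ with multiplicity two, a contradiction.
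\end{proof}

We need the following consequence for codes that are not known to be MDS.

\begin{proposition}\label{prop:arc}
Let $C\le\F_n^\Omega$ have length $n$ and dimension $k$, where $4\le k\le n/17$. Suppose that there is $\Omega_0\subseteq\Omega$ with $|\Omega_0|\ge5k$ such that no nonzero word vanishes on a $k$-set having at most four points outside $\Omega_0$. Then there are a $(k-2)$-set $A$ and $i_0\in A$ such that the shortening of $C$ at $i_0$ restricts to a GRS code of dimension $k-1$ on $\Omega\setminus A$.
\end{proposition}
\begin{proof}
Shortening at $k-4$ or $k-3$ points of $\Omega_0$ gives an MDS code with $t=k-1$. For a $(k-3)$-set $P\subset\Omega_0$, write the envelope of the shortening as $\Phi_P=DL^2$, with $D$ squarefree of degree $2d$. By Lemma~\ref{lem:vertex}, $1\le d\le t$. For $i\notin P$, let $\nu(P,i)$ be the number of smooth points of $\Phi_P=0$ on the line $v_i=0$.

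Each such line meets $D=0$ in exactly $d$ points, each with multiplicity two and none on $L=0$. If $d=1$, then $D=0$ is a nonsingular conic tangent to all these lines, since no three lines are concurrent. In this case $\nu(P,i)=1$ for all $i$, and we call $P$ \textit{good}. If $d\ge2$, the curve $D=0$ has at most $d(2d-1)$ singular points, each on at most one line. With $N_0=|\Omega_0|-k+3>4k$, we then get
\begin{equation}\label{eq:bad}
\sum_{i\in\Omega_0\setminus P}(\nu(P,i)-1)\ge N_0(d-1)-d(2d-1)>N_0/2.
\end{equation}

Let $A\subset\Omega_0$ have $k-2$ points, and let $i\ne j$ be in $A$. The envelope of the shortening at $A\setminus\{i,j\}$ restricts on two planes to $\Phi_{A\setminus\{i\}}$ and $\Phi_{A\setminus\{j\}}$, up to scalars. By Lemma~\ref{lem:key}, no tangent point of their common line is smooth on both curves. Hence
\[
\sum_{i\in A}\bigl(\nu(A\setminus\{i\},i)-1\bigr)\le t-(k-2)=1.
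\]
Sum over $A$ and use \eqref{eq:bad}. The average number of $i\in A$ for which $A\setminus\{i\}$ is not good is less than two. So there are $A$ and $i_0\in A$ such that $A\setminus\{i\}$ is good for all $i\in A\setminus\{i_0\}$.

Let $g,g'$ span the words vanishing on $A$. For $i\in A\setminus\{i_0\}$, let $h_i$ vanish on $A\setminus\{i\}$ but not at $i$. The columns of $\la g,g',h_i\ra$ lie on a nonsingular conic, and column $i$ is $(0:0:1)$. Thus $h_i=Q_i(g,g')/L_i(g,g')$ on $\Omega\setminus A$, with $Q_i$ quadratic and $L_i$ linear. It follows that on $\Omega\setminus A$ the shortening at $i_0$ is contained in the space of forms of degree $k-2$ in $g,g'$, divided by $\prod_iL_i(g,g')$. This space is a GRS code, and both spaces have dimension $k-1$.
\end{proof}

\section{Affine-invariant codes}\label{sec:aff}

We now prove Theorem~\ref{thm:B}. By Theorem~\ref{thm:A} we have $C=C_I$, so $C$ is defined over $\F_n$. Since $\RS_{n,k}^\perp=\RS_{n,n-k}$, we assume $k\le n/2$.

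\subsection{Small dimensions and small lengths}

If $k\le p$, Lemma~\ref{lem:fixed}\,(1) shows that $I$ involves only one digit, so $I$ is a rotation of $[0,k)$. If $n=p^2$ and $k>p$, then \eqref{eq:sandwich} forces the down-set $I$ to be $[0,k)$. This proves case (3).

If $p=2$ and $k\in\{3,4\}$, then $I$ involves exactly two digits. After a rotation it is $\{0,1,2^s\}$ or $\{0,1,2^s,2^s+1\}$. The word $x+x^{2^s}$ has $2^{\gcd(s,a)}$ zeros, so $\gcd(s,a)=1$. This proves the last assertion of the theorem.

\subsection{The case $k\le n/17$}

For $k\ge4$, case (2) follows from the next proposition with $\Omega_0=\F_n$. For $k\le3$ it is contained in case (3).

\begin{proposition}\label{prop:mono}
Let $n$ be odd, and let $I$ be a down-set such that $C_I$ satisfies the hypotheses of Proposition~\ref{prop:arc}. Then $I$ is a rotation of $[0,k)$, where $k=|I|$.
\end{proposition}
\begin{proof}
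After a translation we may take $i_0=0$. The points $P(x)=(x^i)_{i\in I\setminus\{0\}}$ with $x\notin A$ are distinct and lie on a normal rational curve $\Gamma\subset\mathbb P^{k-2}$. The group $\F_n^*$ acts by diagonal projectivities. Each image of $\Gamma$ shares at least $n-2k\ge k+1$ points with $\Gamma$, so $\Gamma$ is invariant. It therefore contains all $P(x)$ with $x\ne0$. These form one orbit of size greater than $(n-1)/2$, so they are distinct.

Thus the shortening at $0$ is GRS, and by translation so is the shortening at every point. In particular, $C_I$ is MDS. As $k\ge4$, any three rows of the reciprocal matrix of Section~\ref{sec:prelim} belong to such a shortening. So that matrix has rank two and $C_I$ is GRS. Now apply Lemma~\ref{lem:GRS}, in which $u$ must be a multiple of some $y_l$.
\end{proof}

\subsection{The case $p\ge17$}

By case (2) and case (3), we may assume that $a\ge2$ and $k>b=n/p$. By Proposition~\ref{prop:high},
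\[
I=[0,eb)\cup(eb+I'),\qquad 1\le e\le(p-1)/2,
\]
where $I'\subset[0,b)$ is a down-set of size $\delta=k-eb<b$. We must show that $I'=[0,\delta)$, and we may assume $\delta\ge2$.

For $\gamma\in\F_n^*$ and an $e$-subset $\Sigma\subset\F_p$, put
\[
\Pi(x)=\prod_{c\in\Sigma}\bigl(\mathrm{Tr}_{\F_n/\F_p}(\gamma x)-c\bigr).
\]
This polynomial has degree $eb$, and its zeros form $e$ parallel hyperplanes of $V$.

\begin{lemma}\label{lem:res}
For every such $\Pi$ we have $\Pi C_{I'}\subseteq C$. Moreover, $I'=\{0,\sigma,\ldots,(\delta-1)\sigma\}$ for some power $\sigma$ of $p$ with $\sigma\delta\le b$.
\end{lemma}
\begin{proof}
Every exponent in $\Pi$ is $eb$, or $(e-1)b+p^l$ with $l\le a-2$, or at most $(e-1)b$. Let $i\in I'$. If $i+p^l\ge b$, then $i+p^l-b$ is obtained from $i$ by replacing the digits in positions $l,\ldots,a-2$ by zero, so it lies in $I'$. Hence every exponent in $\Pi x^i$ lies in $I$.

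It follows that a nonzero word of $C_{I'}$ has at most $\delta-1$ zeros on any union of $p-e$ parallel hyperplanes. Note that $p-e\ge9$. If $\delta\le p$, then $I'$ involves only one digit, because $y_i-y_j$ vanishes on $\F_p$. If $\delta>p$, apply Proposition~\ref{prop:mono} to $I'$, taking for $\Omega_0$ a union of five parallel hyperplanes. In both cases $I'$ is a rotation of $[0,\delta)$. Since $b\notin I'$, it has the stated form.
\end{proof}

\begin{lemma}
We have $\sigma=1$.
\end{lemma}
\begin{proof}
Suppose that $\sigma\ge p$. Then $\delta\le n/p^2$. Put $u=x^\sigma$ and $\tau=n/\sigma$, so that $x=u^\tau$ on $\F_n$ and $p^2\le\tau\le n/p$. Choose a subspace $W\le V$ of codimension two, a coset $W'\ne W$, and a set $A\subset W'$ of size $\delta-2$. Put $Q(u)=\prod_{c\in A}(u-c^\sigma)$. Let $P(u)$ be the polynomial of degree less than $\delta-2$ that equals $1/x$ on $A$, with $P=0$ if $A$ is empty. Put
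\[
g=xQ(u),\qquad g'=xuQ(u),\qquad h=1-xP(u).
\]

We claim that $E=\la g,g',h\ra$ is an MDS code of dimension three on $\Omega'=\{0\}\cup(V\setminus(W\cup W'))$. Take three points of $\Omega'$. One of the $p+1$ hyperplanes containing $W$ avoids $W'$ and the nonzero points among these three. Choose $\gamma$ to define that hyperplane. Choose $\Sigma\ni0$ to avoid the at most four values of the trace on $W'$ and on those nonzero points. For a nontrivial combination $f$ of $g,g',h$, the polynomial $(\Pi/x)f$ is a nonzero word of $C$ by Lemma~\ref{lem:res}. It vanishes on $A$ and at the $eb-1$ nonzero roots of $\Pi$. These are $k-3$ points, all different from our three. So $f$ cannot vanish at all three, which proves the claim.

For $E$ we have $t=1+2n/p^2$. On $\Omega'\setminus\{0\}$ use the parameter $z=g/g'=1/u$. It ranges over a set $S\subset\F_n$ of size $n+1-t$. The quotient $B(u)=(1-u^\tau P(u))/Q(u)$ is a polynomial of degree less than $\tau$ with $B(0)\ne0$. Hence
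\[
h/g'=z^{\tau+1}B(1/z)=F(z),
\]
where $F$ is a polynomial of degree $\tau+1$. Its derivative has degree $\tau$.

Let $\Phi$ be the envelope of $E$, and put $\Theta(y)=\prod_{c\in\F_n\setminus S}(y-c)$, of degree $t-1$. We may normalize so that $\Phi(g-yg')=\Theta(y)^2$. For $y\in S$, apply Lemma~\ref{lem:vertex}\,(1) at the vertex $g-yg'$ in the direction $h$. This gives
\[
-\frac{(\partial_h\Phi)(g-yg')}{2\Theta(y)^2}
=\sum_{z\in S\setminus\{y\}}\frac{F(z)}{z-y}
=-F'(y)-\sum_{c\in\F_n\setminus S}\frac{F(c)}{c-y}.
\]
The second equality holds because $\sum_{w\in\F_n^*}F(y+w)/w=-F'(y)$ when $\deg F<n$. Thus $F'\Theta^2$ agrees on $S$ with a polynomial of degree at most $2t-1$. But its degree is $\tau+2t-2$, which lies strictly between $2t-1$ and $|S|$. This is a contradiction.
\end{proof}

Hence $I=[0,k)$. This proves case (1) and completes the proof of Theorem~\ref{thm:B}.

\section{Conclusions}\label{sec:concl}

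The parameters of the nontrivial MDS codes with a $2$-transitive permutation group are now determined in every characteristic, as are the affine groups that occur. For $p\ge17$ the codes are exactly the Reed--Solomon codes $\RS_{n,k}$ with $\F_n\subseteq\F_q$.

We expect Example~\ref{ex} to be the complete list for all $p$, but we have not proved this. By Theorems~\ref{thm:A} and~\ref{thm:B}, any further example is a code $C_I$ for a down-set $I$. It must have either $p=2$ and $k_0\ge5$, or $p\in\{3,5,7,11,13\}$, $n\ge p^3$ and $k_0>n/17$. The constant $17$ comes from B\'ezout's theorem in Lemma~\ref{lem:key}, and that argument does not apply in characteristic two.

\end{document}
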